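\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\kF}{k_{\textrm{\tiny F}}}
\newcommand{\TF}{\Theta_{\textrm{\tiny F}}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Entanglement entropies of an interval in the Schr\"odinger field theory on the half line with a generic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the spinless fermionic Schr\"odinger field on the half line, at zero temperature and finite density, with any Robin boundary condition and any rapidly decaying potential. For a long interval adjacent to the boundary, we prove a quantisation rule that gives the single particle entanglement spectrum to all orders in the inverse length. It yields the complete asymptotic expansions, with remainder estimates, of the entanglement entropy and of the R\'enyi entropies of every finite positive index. The boundary enters only through the phase shift and its derivatives at the Fermi momentum. To all orders, the oscillating part of the entanglement entropy is a weighted sum of the eigenvalues of an operator whose trace gives the Friedel oscillations. As a consequence, the entanglement entropy at a single density determines the boundary condition and the potential, when the latter has compact support. The expansions are proved also for the semi-infinite XX chain with finitely many impurities.
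\end{abstract}

\tableofcontents

\section{Introduction}

Entanglement is a sensitive probe of the boundaries of a quantum system. Given a pure state and a spatial region $A$ with reduced density matrix $\rho_A$, the entanglement entropy and the R\'enyi entropies are
\be
S_A\equiv S_A^{(1)}\equiv-\Tr(\rho_A\log\rho_A)
\qquad\qquad
S_A^{(\alpha)}\equiv\frac{1}{1-\alpha}\log\Tr\rho_A^\alpha
\ee
where $\alpha>0$. The limit $\alpha\to\infty$ defines the single copy entanglement.

In a conformal field theory on the half line, the entropies of $A=[0,R]$ grow like $\log R$, and their constant term contains the boundary entropy \cite{CC,AL}. In spin chains and Fermi gases there are also oscillating corrections, which resemble the oscillations of local observables near the boundary \cite{LSCA,CMV}. For the open XX chain they were obtained by Fagotti and Calabrese \cite{FC} from a conjectured Fisher--Hartwig formula, following the bulk analyses of \cite{JK,CE}.

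Mintchev, Pontello and Tonni \cite{MPT}, building on \cite{MPST}, studied the free Schr\"odinger field on the half line with Neumann ($+$) or Dirichlet ($-$) boundary condition (b.c.). In terms of $\eta\equiv\kF R$, where $\kF$ is the Fermi momentum, they found
\be
\label{MPT}
S_{A,\pm}=\frac16\log(4\eta)+\frac{E_1}{2}\pm\frac{\sin(2\eta)}{4\eta}+\dots
\ee
together with two further orders and the corresponding R\'enyi expansions. They also noticed that the last term in \eqref{MPT} is proportional to the Friedel oscillation of the density at $x=R$. Their derivation integrates the Painlev\'e III expansion of \cite{BLMST} term by term, after fixing some of its parameters by comparison with \cite{FC}. It gives no control of the remainder, and it applies only to these two scale invariant boundaries.

The rigorous results known to us are more limited. The leading logarithm has been proved for the free gas \cite{LSS} and for compactly supported potentials \cite{MS}. The leading asymptotics of the relevant determinants are known for a spectral parameter away from the spectrum \cite{DIK,BIP}. Uniform estimates of the sine kernel determinant \cite{BDIK} have recently been extended and used to count its eigenvalues up to a logarithmic error \cite{Az}. For the homogeneous open XX chain and $\alpha>1$, Tierz \cite{Tierz} has derived the terms of the $2\kF$ component of $S_A^{(\alpha)}$ that decay more slowly than the inverse length. The error bounds in \cite{Tierz} concern that component rather than the full entropy, and the range $\alpha\leqslant1$ is not covered. At a physical level of rigour, the robustness of the entropies against a scatterer has been discussed in \cite{Oss}.

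In this manuscript we allow any Robin b.c.\ and any rapidly decaying potential, and we prove the expansion of the full entropies to all orders for every $\alpha\in(0,\infty)$. The large $\eta$ formulas of \cite{MPT} and the oscillations found in \cite{FC,Tierz} for a block at the end of the semi-infinite chain follow as special cases. We also extend the relation with the Friedel oscillations from the first term to all orders (see \eqref{friedel}), and we show that the boundary can be identified from $S_A$.

Our approach is to locate the individual eigenvalues of the correlation kernel, so no determinant has to be evaluated. The idea of a quantisation rule goes back to Slepian's leading order formula for the sine kernel \cite{Slepian} (see also \cite{EP}). For an interval in the bulk, higher orders were obtained in \cite{SI,IA} from a conjectured Fisher--Hartwig expansion. Our proof uses the nonlinear steepest descent method \cite{DZ}, with the confluent hypergeometric functions of \cite{IK,DIK} and with shrinking discs as in \cite{BDIK,Az}. On the spectrum the usual matching matrix is not close to the identity. We avoid this difficulty by matching to a pair of local solutions which become linearly dependent at one point. The regularity condition at that point is the quantisation rule.

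The manuscript is organised as follows. Sec.\,\ref{sec-model} introduces the model. The quantisation rule is stated in Sec.\,\ref{sec-ee} and the expansions of the entropies in Sec.\,\ref{sec-large}. Sec.\,\ref{sec-friedel} treats the Friedel oscillations and the inverse problem, Sec.\,\ref{sec-XX} treats the XX chain, and Sec.\,\ref{sec-concl} concludes. The proofs not given in the main text are in Appendices\,\ref{app-aux}, \ref{app-RH} and \ref{app-large}.

\section{Schr\"odinger field theory on the half line with a generic boundary}
\label{sec-model}

In units where $2m=1$, the fermionic field evolves on $x\geqslant0$ according to
\be
\ri\,\partial_t\psi=H\psi
\qquad\quad
H=-\partial_x^2+V(x)
\qquad\quad
(\partial_x-\vartheta)\,\psi\big|_{x=0}=0
\ee
where $\vartheta\in\mathbb R\cup\{\infty\}$ and $\vartheta=\infty$ stands for the Dirichlet b.c. The potential is real and satisfies
\be
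\label{moments}
\int_0^\infty(1+x)^j\,|V(x)|\,\rd x<\infty
\qquad\qquad j=0,1,2,\dots
\ee
It need not be small or smooth, and bound states are allowed. At zero temperature and chemical potential $\kF^2>0$, the two-point function is the kernel $K(x,x')$ of the spectral projection $K$ of $H$ on $(-\infty,\kF^2]$.

We need the following standard facts of scattering theory \cite{Marchenko,AW}. The Jost solution can be written as
\be
\label{jost}
f(x,k)=\e^{\ri kx}+\int_x^\infty T(x,x')\,\e^{\ri kx'}\rd x'
\qquad\quad
|T(x,x')|\leqslant C\int_{(x+x')/2}^\infty|V|\,.
\ee
The Jost function is $F(k)=\partial_xf(0,k)-\vartheta f(0,k)$, or $F(k)=f(0,k)$ when $\vartheta=\infty$. The phase shift $\delta$ and the scattering states are given by
\be
\e^{2\ri\delta(k)}=-\frac{F(-k)}{F(k)}
\qquad\qquad
\phi(x,k)=f(x,-k)+\e^{2\ri\delta(k)}f(x,k)\,.
\ee
There are finitely many bound states, with energies $-\varkappa_j^2<0$ and normalisation constants $C_j$, and
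\be
\label{kernel}
K(x,x')=\int_0^{\kF}\phi(x,k)\,\overline{\phi(x',k)}\,\frac{\rd k}{2\pi}
+\sum_jC_j^2\,f(x,\ri\varkappa_j)f(x',\ri\varkappa_j)\,.
\ee
By \eqref{moments}, $F$ is smooth on $\mathbb R$. The Wronskian identity $\Im(\bar f\,\partial_xf)=k$ gives $|F(k)|\geqslant C|k|$ on bounded sets, with $C>0$. Hence $\e^{2\ri\delta(k)}$ is smooth on $\mathbb R$, even when $F(0)=0$.

For the interval $A=[0,R]$, all the results are expressed through the function
\be
\label{Theta}
\Theta(p)\equiv\eta\,p+\delta(\kF\,p)
\qquad\qquad \eta\equiv\kF R
\ee
near $p=1$. We parameterise its Taylor coefficients by
\be
\label{data}
\TF\equiv\Theta(1)
\qquad
L\equiv\Theta'(1)
\qquad
s_j\equiv\frac{\Theta^{(j+1)}(1)}{(j+1)!\,L}
\qquad
c\equiv1+2s_1
\qquad
\sigma\equiv6(s_2-s_1^2)\,.
\ee
Thus $L=\kF[R+\delta'(\kF)]$ is the dimensionless length corrected by the Wigner delay, and $\sigma$ is the Schwarzian derivative of $\Theta$. For \eqref{Theta} we have $s_j=O(1/\eta)$, while on the lattice the $s_j$ are of order one. Throughout, $\eta\to\infty$ with $V$, $\vartheta$, $\kF$, $\alpha$ and the order of the expansion kept fixed.

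\section{Entanglement entropies}
\label{sec-ee}

\subsection{Spectral problem}

Since the state is Gaussian, the entropies are determined by the eigenvalues $\gamma_n\in(0,1)$ of the restriction $K_A$ of \eqref{kernel} to $L^2(0,R)$. Let us write
\be
\gamma_n=\frac{1}{1+\e^{2\pi y_n}}
\ee
so that $2\pi y_n$ are the single particle entanglement energies. Then
\be
\label{Ssum}
S_A^{(\alpha)}=\sum_n\hat s_\alpha(y_n)
\qquad\quad
\hat s_\alpha(y)\equiv\frac{\log(1+\e^{-2\pi\alpha|y|})-\alpha\log(1+\e^{-2\pi|y|})}{1-\alpha}
\ee
where the cases $\alpha=1$ and $\alpha=\infty$ are defined as limits. For later use we record
\be
\label{sprime}
\hat s_\alpha'(y)=\frac{\pi\alpha}{1-\alpha}\big[\tanh(\pi\alpha y)-\tanh(\pi y)\big]
\qquad\quad
\hat s_1'(y)=-\frac{\pi^2y}{\cosh^2(\pi y)}\,.
\ee

\subsection{Quantisation rule}
\label{sec-rule}

In Appendix\,\ref{app-RH} we construct, by a finite algebraic recursion, polynomials $P_m(y)$ whose coefficients are universal real polynomials in $s_1,\dots,s_m$. They satisfy $P_m(-y)=(-1)^{m+1}P_m(y)$, and the first two are
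\be
\label{P12}
P_1(y)=c\Big(6y^2-\frac12\Big)
\qquad\quad
P_2(y)=(4c^2+1)(y-4y^3)+\frac{2\sigma}{3}\,(20y^3-7y)\,.
\ee
For an integer $N\geqslant1$ we define
\be
\label{Phi}
\Phi_N(y)\equiv2\TF+\frac\pi2+2y\log(4L)-2\arg\Gamma\big(\tfrac12+\ri y\big)+\Psi_N(y)
\qquad\quad
\Psi_N(y)\equiv\sum_{m=1}^N\frac{P_m(y)}{(4L)^m}
\ee
with the continuous branch of the argument that vanishes at $y=0$. For $|y|=O(\log\eta)$ this function is increasing, because $\Phi_N'=2\log\eta+O(\log\log\eta)$.

Our first result, proved in Appendix\,\ref{app-rule}, is the following. \emph{Fix $M>0$ and $N\geqslant1$, and let $\eta$ be large enough. Let $I\subset[-M\log\eta,M\log\eta]$ be any interval such that $\Phi_N\in2\pi\mathbb Z$ at its endpoints. Then the eigenvalues with $y_n\in I$ are simple, and they are in one-to-one correspondence with the solutions $y_n^{(N)}\in I$ of}
\be
\label{rule}
\Phi_N\big(y_n^{(N)}\big)\in\pi+2\pi\mathbb Z\,.
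\ee
\emph{Moreover $y_n-y_n^{(N)}=O(\eta^{-N-1/2})$, uniformly in $n$.}

Since $M$ is arbitrary, this covers the eigenvalues whose distance from $0$ and $1$ exceeds any given inverse power of $\eta$. For $\e^{2\ri\delta}=\pm1$, dropping $\Psi_N$ gives Slepian's rule for the even and odd prolate spheroidal wave functions.

\section{Large $\eta$ expansion}
\label{sec-large}

The oscillating terms are described by the points $\hat y_n\equiv\ri(n+\frac12)$, with $n\geqslant0$, and by the analytic continuation of $\e^{\ri\Phi_N}$ to the upper half plane, namely
\be
\label{calE}
\cE_N(y)=\ri\,\e^{2\ri\TF}(4L)^{2\ri y}\,\frac{\Gamma(\frac12-\ri y)}{\Gamma(\frac12+\ri y)}\;\e^{\ri\Psi_N(y)}\,.
\ee
In Appendix\,\ref{app-sum} we prove that, \emph{for every $\alpha\in(0,\infty)$ and every $N\geqslant1$,}
\be
\label{main}
S_A^{(\alpha)}=\frac1{12}\Big(1+\frac1\alpha\Big)\log(4L)+\frac{E_\alpha}2
+\sum_{m=1}^N\frac{b_m^{(\alpha)}}{(4L)^m}+S^{(\alpha)}_{\rm osc}+O(\eta^{-N})
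\ee
\emph{where the terms are given by \eqref{smooth}, \eqref{osc-alpha} and \eqref{osc-1} below.}

The coefficients of the non-oscillating terms are
\be
\label{smooth}
E_\alpha=-\frac2\pi\int_{\mathbb R}\hat s_\alpha(y)\,\Re\frac{\Gamma'(\frac12+\ri y)}{\Gamma(\frac12+\ri y)}\,\rd y
\qquad\quad
b_m^{(\alpha)}=\frac1{2\pi}\int_{\mathbb R}\hat s_\alpha(y)\,P_m'(y)\,\rd y\,.
\ee
Here $E_\alpha$ is the constant of \cite{JK}; hence the constant term in \eqref{main} depends neither on $\vartheta$ nor on $V$. The parity of $P_m$ gives $b_m^{(\alpha)}=0$ for odd $m$. From \eqref{P12} and the integrals
\be
\label{mom}
\int_{\mathbb R}\hat s_\alpha\,\rd y=\frac{\pi(1+\alpha)}{12\,\alpha}
\qquad\qquad
\int_{\mathbb R}y^2\,\hat s_\alpha\,\rd y=\frac{7\pi(1+\alpha)(1+\alpha^2)}{1440\,\alpha^3}
\ee
we obtain
\be
b_2^{(\alpha)}=\frac{1+\alpha}{\alpha^3}\left[\frac{(4c^2+1)(3\alpha^2-7)}{240}+\frac{7\sigma(1-\alpha^2)}{72}\right].
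\ee

For $\alpha\neq1$ the oscillating part is
\be
\label{osc-alpha}
S^{(\alpha)}_{\rm osc}=\frac{2}{1-\alpha}\sum_{2n+1<\alpha N}\log\big|1+\cE_N(\hat y_n/\alpha)\big|\,.
\ee
The $n$-th term is $O(\eta^{-(2n+1)/\alpha})$, and the expansion of the logarithm produces all the harmonics of $2\TF$. For $\alpha=1$ only the first harmonic occurs, at every order:
\be
\label{osc-1}
S^{(1)}_{\rm osc}=2\pi\sum_{2n+1<N}(2n+1)\,\Im\mathsf m_n
\qquad\quad
\mathsf m_n\equiv\frac{(-1)^n\,(n!)^2}{2\pi\,(4L)^{2n+1}}\;\e^{2\ri\TF+\ri\Psi_N(\hat y_n)}\,.
\ee
In particular, the choice $N=3$ gives
\be
\label{EE}
S_A=\frac16\log(4L)+\frac{E_1}2+\frac{\sin(2\TF)}{4L}-\frac{c\,\cos(2\TF)}{8L^2}-\frac{4c^2+1}{480\,L^2}+O(\eta^{-3})\,.
\ee

As an example, take $V=0$ with Robin b.c., where $\delta(k)=-\arctan(\vartheta/k)$. For either sign of $\vartheta$ we find
\be
\label{robin}
S_A=\frac16\log(4\eta)+\frac{E_1}2
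+\frac{\sin\!\big[2\eta-2\arctan(\vartheta/\kF)\big]}{4\eta}
+\frac{\kF\,\vartheta}{6(\kF^2+\vartheta^2)\,\eta}+O(\eta^{-2})\,.
\ee
Thus the Robin b.c.\ does more than shift the phase in \eqref{MPT}. It also produces a non-oscillating $1/\eta$ term, which vanishes only at the two scale invariant points.

The oscillations of the single copy entanglement decay only logarithmically. Denoting by $B_2(x)=x^2-x+\frac16$ the Bernoulli polynomial and by $\{\cdot\}$ the fractional part, we prove that
\be
\label{single}
S_A^{(\infty)}=\frac1{12}\log(4\eta)+\frac{E_\infty}2
+\frac{\pi^2}{\log\eta}\,B_2\Big(\Big\{\frac{\TF}\pi+\frac34\Big\}\Big)+O\big((\log\eta)^{-2}\big)\,.
\ee

Let us compare with \cite{MPT}, where $\e^{2\ri\delta}=\pm1$, $L=\eta$, $c=1$ and $\sigma=0$. In this case $b_2^{(\alpha)}=(1+\alpha)(3\alpha^2-7)/(48\alpha^3)$, and the polynomials denoted there by $\mathcal P_1(y)$ and $\widetilde{\mathcal P}_2(j;y)$ are $P_1$ and $\frac j2P_1^2-\ri P_2$. Hence the expansion of \eqref{osc-alpha} reproduces the three orders computed in that work.

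\section{Friedel oscillations}
\label{sec-friedel}

\subsection{A relation to all orders}
\label{sec-allorders}

The numbers $\mathsf m_n$ in \eqref{osc-1} have a spectral meaning. Suppose that $\Theta$ is analytic at $p=1$, which is the case when $V$ has compact support. Otherwise, replace $\delta$ by its Taylor polynomial at $\kF$, of a sufficiently high degree depending on $N$. For a small fixed $\rho>0$, let
\be
\label{contour}
\fC\equiv\big\{\,p\ \text{near}\ 1\;:\;\Theta(p)-\TF\in\ri\,[0,\rho L]\,\big\}
\ee
be the arc of steepest descent of $\e^{2\ri\Theta}$, oriented upwards from the Fermi point. On $L^2(\fC)$ we introduce the operator
\be
\label{Fop}
(\cF G)(p)\equiv\frac1{2\pi\ri}\int_{\fC}\frac{\e^{2\ri\Theta(p')}\,G(p')}{p+p'}\,\rd p'\,.
\ee
It is the contribution of one Fermi point to the reflected part of the two-point function (see \eqref{KTheta}). Let $\mu_0,\mu_1,\dots$ be its eigenvalues, in order of decreasing modulus.

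In Appendix\,\ref{app-friedel} we prove that \emph{$\mu_n=\mathsf m_n[1+O(\eta^{-N})]$ for each fixed $n$, and that the entanglement entropy and the mean particle number $N_A=\Tr K_A$ satisfy}
\be
\label{friedel}
\begin{split}
S^{(1)}_{\rm osc}&=2\pi\sum_{2n+1<N}(2n+1)\,\Im\mu_n+O(\eta^{-N})\\
N_A-\frac\eta\pi-\text{const}&=-2\sum_{2n+1<N}\Re\mu_n+O(\eta^{-N})=-2\Re\Tr\cF+O(\eta^{-N})\,.
\end{split}
\ee
The derivative of the second line with respect to $R$ gives the Friedel oscillations \cite{Friedel} of the density at the entangling point. Therefore the same eigenvalues control both quantities. They enter the particle number with equal weights and the entropy with weights $1,3,5,\dots$ The relation noticed in \cite{MPT} corresponds to the leading term of $\mu_0$.

\subsection{Identification of the boundary}

A consequence of \eqref{main} and \eqref{friedel} is the following. \emph{Consider two pairs $(V,\vartheta)$ and $(\tilde V,\tilde\vartheta)$ at the same $\kF$. Their entanglement entropies differ by $O(R^{-N})$ for every $N$ if and only if $\e^{2\ri\delta}$ and $\e^{2\ri\tilde\delta}$ have the same Taylor series at $\kF$. If this happens and both potentials have compact support, then $V=\tilde V$ almost everywhere and $\vartheta=\tilde\vartheta$.}

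Sufficiency is clear from \eqref{main}. For necessity, suppose that the Taylor series first differ at order $m\geqslant0$. Since $s_j=O(1/\eta)$ and $P_l$ contains only $s_1,\dots,s_l$, from \eqref{osc-1} we have $\mathsf m_n-\tilde{\mathsf m}_n=O(\eta^{-m-2n-1})$. Taking $N$ large, and using $\Tr\cF=\sum_{2n+1<N}\mathsf m_n+O(\eta^{-N})$ (Appendix\,\ref{app-friedel}), we get
\be
S^{(1)}_{\rm osc}-\tilde S^{(1)}_{\rm osc}
=2\pi\Im\big(\Tr\cF-\Tr\tilde\cF\big)+O(\eta^{-m-3})
=\frac{\Im(C\e^{2\ri\eta})}{\eta^{m+1}}+O(\eta^{-m-2})
\ee
with $C\neq0$. The last step is the endpoint expansion of $\Tr\cF=\frac1{4\pi\ri}\int_\fC\e^{2\ri\Theta}\,\rd p/p$. The non-oscillating parts of the two entropies differ by a power series in $1/\eta$, which cannot cancel this term.

Now let both potentials be supported in $[0,x_0]$. Then $\e^{2\ri\delta}$ and $\e^{2\ri\tilde\delta}$ are meromorphic in $\mathbb C$, so equal Taylor series make them identical. They determine the logarithmic derivative at $x_0$ of the solution obeying the b.c., because this solution is proportional to $\e^{-\ri kx}+\e^{2\ri\delta}\e^{\ri kx}$ for $x\geqslant x_0$. Up to a sign, this is the Weyl function of $[0,x_0]$ at $x_0$. By the Borg--Marchenko theorem \cite{Simon}, the Weyl function at one end of an interval determines an integrable potential and the b.c.\ at the other end.

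\section{Semi-infinite XX chain}
\label{sec-XX}

Consider free fermions on the sites $j\geqslant1$ with single particle Hamiltonian
\be
(H\psi)_j=-\tfrac12\big(t_j\psi_{j+1}+t_{j-1}\psi_{j-1}\big)+v_j\psi_j
\qquad\qquad\psi_0=0
\ee
where $t_j>0$, $v_j\in\mathbb R$, and $(t_j,v_j)=(1,0)$ except at finitely many sites. The Fermi energy is $-\cos\kF$ with $0<\kF<\pi$, and $A$ consists of the first $\ell$ sites. Beyond the impurities the scattering states are $\e^{-\ri kj}+\e^{2\ri\delta(k)}\e^{\ri kj}$. Let us replace \eqref{Theta} by
\be
\label{Theta-XX}
\Theta(p)=\eta\,k(p)+\delta\big(k(p)\big)
\qquad\quad
\eta=\ell+\frac12
\qquad\quad
k(p)=2\arctan\!\Big(p\,\tan\frac{\kF}2\Big)
\ee
so that $L=[\ell+\frac12+\delta'(\kF)]\sin\kF$. \emph{With this replacement, the quantisation rule \eqref{rule}, the expansions \eqref{main} and \eqref{EE}, and the first line of \eqref{friedel} hold for the chain.} Indeed, Appendix\,\ref{app-aux} reduces both models to the same operator.

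For the homogeneous chain $\e^{2\ri\delta}=-1$, $c=\cos\kF$ and $\sigma=-\frac12\sin^2\kF$. Hence
\be
S_A=\frac16\log(4L)+\frac{E_1}2-\frac{\sin[(2\ell+1)\kF]}{4L}
+\frac{\cos\kF\,\cos[(2\ell+1)\kF]}{8L^2}-\frac{1+4\cos^2\kF}{480\,L^2}+O(\ell^{-3})\,.
\ee
For $\alpha\neq1$, omitting $\Psi_N$ in \eqref{osc-alpha} gives the oscillations predicted in \cite{FC}. The terms derived in \cite{Tierz} are those of the first harmonic with $2n+1<\alpha$.

\section{Conclusions}
\label{sec-concl}

We have proved a quantisation rule for the entanglement spectrum of an interval adjacent to a generic boundary, in the continuum and on the lattice, and we have deduced the complete expansions \eqref{main}. The logarithmic and constant terms are independent of the boundary. The corrections depend on it through the Taylor series of the reflection amplitude at the Fermi momentum, and in the continuum they determine this series. The relation \eqref{friedel} connects the oscillations of the entanglement entropy with the Friedel oscillations to all orders.

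The expansions are asymptotic. We claim neither convergence nor uniformity as $\alpha\to0$, $\alpha\to\infty$ or $\kF\to0$, and we have not considered the small $\eta$ regime. Potentials with power law tails, intervals detached from the boundary and junctions of several half lines are natural next problems.

\appendix

\section{An auxiliary operator}
\label{app-aux}

In the appendices we set $\kF=1$ for the continuum model. We write $\tO(\eta^{-m})$ for a quantity bounded by $\eta^{-m}$ times a power of $\log\eta$, and $O(\eta^{-\infty})$ for a quantity smaller than every inverse power of $\eta$.

\subsection{Restriction to the complement}
\label{app-compl}

Let $Q$ be the projection on $A$, and let $K_B=(1-Q)K(1-Q)$. The operators $QKQ$ and $KQK$ have the same non-zero spectrum, with multiplicities. The same holds for $K_B$ and $K(1-Q)K=K-KQK$. Hence the spectrum of $K_B$ in $(0,1)$ is discrete and consists of the numbers $1-\gamma_n$.

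By \eqref{jost} and \eqref{kernel}, $K_B=(1+T)K_0(1+T)^*$ on $L^2(R,\infty)$, where $K_0$ is obtained from \eqref{kernel} by replacing $f(x,k)$ with $\e^{\ri kx}$. On this space, both $T$ and the bound state terms have Hilbert--Schmidt norm $O(\eta^{-\infty})$. Up to such an error, after translating $x$ by $R$, the operator $K_B$ has the following kernel on $L^2(0,\infty)$:
\be
\label{WH}
\frac{\sin(x-x')}{\pi(x-x')}+\omega(x+x')
\qquad\qquad
\omega(t)=\int_{-1}^1\e^{2\ri\Theta(p)+\ri pt}\,\frac{\rd p}{2\pi}\,.
\ee
The transform $G(p)=\int_0^\infty\e^{\ri px}g(x)\,\rd x$ maps $L^2(0,\infty)$ onto the Hardy space $H^2$ of the upper half plane. The quadratic form of \eqref{WH} becomes
\be
\label{form}
\int_{-1}^1\Big[\,|G(p)|^2+\e^{2\ri\Theta(p)}\,G(p)\,\overline{G(-p)}\,\Big]\frac{\rd p}{2\pi}\,.
\ee

For the chain, up to exponentially small bound state terms, $K_B$ has entries
\be
\int_{-\kF}^{\kF}\big[\e^{\ri k(j-j')}+\e^{2\ri\delta(k)}\e^{\ri k(j+j')}\big]\frac{\rd k}{2\pi}
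\qquad\qquad j,j'>\ell
\ee
where $\e^{2\ri\delta}$ is a unimodular rational function of $\e^{\ri k}$. With $\tau=\tan(\kF/2)$, the functions
\be
\sqrt{k'(p)}\;\e^{\ri(n+\frac12)k(p)}=\frac{\sqrt{2\tau}}{1-\ri\tau p}\Big(\frac{1+\ri\tau p}{1-\ri\tau p}\Big)^n
\qquad\qquad n\geqslant0
\ee
form an orthonormal basis of $H^2$ for the measure $\rd p/2\pi$. Sending the site $j=\ell+1+n$ to the $n$-th function gives \eqref{form} again, now with \eqref{Theta-XX}.

\subsection{Localisation at the Fermi points}
\label{app-local}

In both models $\Theta=\eta\,\varphi+d$, where $\varphi$ and $d$ do not depend on $\eta$ and $\varphi'>0$. Fix a large integer $N_0$. In the continuum, replace $d$ near $p=1$ by its Taylor polynomial of degree $N_0$. This does not change $\Phi_N$ if $N_0>N$. From now on $\Theta$ denotes the resulting function, which is analytic near $p=1$ and real on the real axis. We set
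\be
q=p-1
\qquad
\varepsilon=\frac1{2L}
\qquad
\zeta=2[\Theta(p)-\TF]=\frac\xi\varepsilon
\qquad
\xi=q+s_1q^2+s_2q^3+\dots
\ee
We choose $\rho\leqslant1/4$ in \eqref{contour} so that $|\xi'-1|\leqslant1/10$ for $|q|\leqslant2\rho$ and large $\eta$.

Let $K_\Theta$ be the self-adjoint operator obtained from \eqref{WH} by replacing $\omega$ with
\be
\label{omegaT}
\omega_\Theta(t)=-\frac1\pi\Re\int_\fC\e^{2\ri\Theta(p)+\ri pt}\,\rd p\,.
\ee
Integrate by parts $N_0$ times in $\omega$ and in $\omega_\Theta$, using the phase $2\eta\varphi+pt$, whose derivative is of order $\eta+t$. The boundary terms at the Fermi points coincide, and those at the far end of $\fC$ are exponentially small in $\eta+t$. Thus $\omega-\omega_\Theta=O((\eta+t)^{-N_0})$, and therefore
\be
\label{HS}
\|K_B-K_\Theta\|_{\rm HS}=O(\eta^{1-N_0})\,.
\ee
By Weyl's theorem on the essential spectrum, the spectrum of $K_\Theta$ in $(0,1)$ is also discrete.

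Let $\bar\fC$ be the complex conjugate arc, also oriented upwards. For $\Im p>0$, the Fourier transform gives
\be
\label{KTheta}
(K_\Theta G)(p)=\frac1{2\pi\ri}\left[\int_{-1}^1\frac{G(p')\,\rd p'}{p'-p}
+\int_{\bar\fC}\frac{\e^{-2\ri\Theta(p')}G(-p')\,\rd p'}{p'-p}
+\int_{\fC}\frac{\e^{2\ri\Theta(p')}G(p')\,\rd p'}{p'+p}\right].
\ee
The right hand side is the Cauchy integral of an $L^2$ density on $\Sigma\equiv[-1,1]\cup\bar\fC\cup(-\fC)$. Conversely, any such Cauchy integral restricts to an element of $H^2$. Here and below we use the $L^2$ boundedness of Cauchy operators on contours whose length inside any disc is at most a constant times its radius \cite{David}. For all our contours this constant is independent of $\eta$.

\subsection{A bound on the small eigenvalues}

We show that, for every $\beta>0$,
\be
\label{schatten}
\sum_n\gamma_n^\beta=O(\eta^2)\,.
\ee
For the chain there are at most $\ell$ terms. In the continuum, \eqref{jost} gives $|\partial_k^j\phi|\leqslant C_j\eta^j$ on $[0,R]\times[0,1]$. Divide $[0,1]$ into $n$ equal parts and replace $\phi$ on each of them by a Taylor polynomial in $k$ of degree $j-1$. This approximates the operator with kernel $\phi(x,k)$ by one of rank at most $jn$, with an error at most $C_j\eta^{1/2}(\eta/n)^j$ in norm. By \eqref{kernel}, all but $jn+O(1)$ eigenvalues of $K_A$ are then at most $C_j^2\,\eta\,(\eta/n)^{2j}$. This is $O(n^{1/2-j})$ for $n\geqslant\eta^2$, and \eqref{schatten} follows by taking $j$ large.

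\section{A Riemann--Hilbert problem}
\label{app-RH}

\subsection{Statement}
\label{app-statement}

The spectral problems of $K_\Theta$ and $\cF$ are special cases of one homogeneous problem with two complex parameters $y$ and $X$. For an arbitrary fixed $M\geqslant1$, these range over
\be
\label{range}
|\Re y|\leqslant M\log\eta
\qquad\quad
|\Im y|\leqslant M
\qquad\quad
\e^{-M}\leqslant|X|\leqslant\e^M
\ee
and all the estimates of this appendix are uniform on this set. We define
\be
\label{kappa}
a=\tfrac12+\ri y
\qquad
b=\tfrac12-\ri y
\qquad
\chi=\ri X(4L)^{-2\ri y}
\qquad
\kappa_1=\frac{2\pi\ri\,\e^{\ri\pi a}}{\chi\,\Gamma(a)^2}
\qquad
\kappa_2=\frac{2\pi\ri\,\e^{\ri\pi a}\chi}{\Gamma(b)^2}
\ee
and write $\check G(p)\equiv G(-p)$. We look for a Cauchy integral $G$ of an $L^2$ density on $\Sigma$ such that
\be
\label{RH}
\begin{aligned}
G(p-\ri0)&=\e^{2\pi\ri a}\,G(p+\ri0)&\qquad&\text{on }(-1,1)\\
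G_{\rm left}-G_{\rm right}&=\kappa_1\,\e^{-\ri\zeta}\,\check G&&\text{on }\bar\fC\\
\check G_{\rm left}-\check G_{\rm right}&=\kappa_2\,\e^{\ri\zeta}\,G&&\text{on }\fC\,.
\end{aligned}
\ee

We prove the following. \emph{For large $\eta$ and each $y$, there is exactly one value $X=X_*(y)$ in \eqref{range} for which \eqref{RH} has a non-zero solution. This solution is unique up to a factor, $X_*$ is analytic in $y$, and for every $N$}
\be
\label{Xstar}
X_*(y)=-\e^{-\ri\Psi_N(y)}+\tO(\eta^{-N-1})\,.
\ee

\subsection{Local solutions}

Let $U$ be the Tricomi function and let $w_a(z)\equiv z^a\,U(a,1,z)$, with $|\arg z|\leqslant\pi$. At $z=0$ the function $U(a,1,z)$ grows at most logarithmically. The recurrence relation (13.3.7) of \cite{DLMF} and the difference of the two connection formulas (13.2.41) give
\begin{gather}
\label{contig}
U(a-1,1,z)+a^2\,U(a+1,1,z)=(z+2a-1)\,U(a,1,z)\\
\label{disc}
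w_a(x\e^{\ri\pi})-w_a(x\e^{-\ri\pi})=\frac{2\pi\ri}{\Gamma(a)^2}\,x^a\e^{-x}\,U(1-a,1,x)
\qquad\quad x>0\,.
\end{gather}

We also need an expansion that is uniform in $\Im a$. For $\Re a$ in a bounded set, $|z|\geqslant1$ and any fixed sufficiently large $l$,
\be
\label{wexp}
w_a(z)=\sum_{j<l}\frac{(a)_j^2}{j!\,(-z)^j}+O\big(\e^{2\pi|\Im a|}\,|z|^{-l}\big)
\ee
where $(a)_j$ is the Pochhammer symbol. To see this, start from $w_a(z)=\Gamma(a)^{-1}\int\e^{-t}t^{a-1}(1+t/z)^{-a}\rd t$, integrated along $\arg t=\pm\pi/4$ with the sign of $\arg z$. Subtract the Taylor polynomial of degree $l-1$ of the last factor. The resulting formula for the remainder holds for $\Re a>-l$ by analytic continuation. Since $|\arg(t/z)|\leqslant3\pi/4$, the Taylor remainder is at most $C|(a)_l|\,\e^{3\pi|\Im a|/4}|t/z|^l$. The factors $t^a$ and $1/\Gamma(a)$ contribute $\e^{\pi|\Im a|/4}$ and $\e^{\pi|\Im a|/2}$, up to powers of $1+|a|$. This proves \eqref{wexp}.

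Now define $u_a^\pm\equiv\e^{\mp\ri\pi a/2}\,\zeta^{-a}\,w_a(\pm\ri\zeta)$, with principal branches. This equals $U(a,1,\pm\ri\zeta)$, except in one quadrant where it is multiplied by $\e^{\mp2\pi\ri a}$. Consider the row vectors
\be
r_0=\big(u_a^-,\;\chi\,u_b^+\big)
\qquad
r_+=\big(a^2u_{a+1}^-,\;-\chi\,u_{b-1}^+\big)
\qquad
r_-=\big(u_{a-1}^-,\;-\chi\,b^2u_{b+1}^+\big)\,.
\ee
By \eqref{disc}, the jump (left minus right) of $u_a^-$ on $\zeta\in-\ri\mathbb R_+$ is $2\pi\ri\,\e^{\ri\pi a}\,\Gamma(a)^{-2}\e^{-\ri\zeta}u_b^+$. The jump of $u_b^+$ on $\ri\mathbb R_+$ is $2\pi\ri\,\e^{\ri\pi a}\,\Gamma(b)^{-2}\e^{\ri\zeta}u_a^-$. Using these relations also for $(a\pm1,b\mp1)$, we see that near $p=1$ each of the three rows has the jumps prescribed by \eqref{RH} for $(G,\check G)$. The jump matrices have unit determinant. Furthermore
\be
\label{rows}
r_++r_-=-\ri\,(\zeta-2y)\,r_0
\qquad\qquad
\det(r_0,r_-)=-\chi\,\e^{-\ri\pi b}\neq0\,.
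\ee
The first identity is \eqref{contig}. For the second one, the determinant has no jumps in the $\zeta$ plane and is $O(\log^2|\zeta|)$ at the origin. Hence it is entire, and it equals its limit at infinity, which is given by \eqref{wexp}.

\subsection{Reduction to a scalar equation}

Let $\mathbb D$ be the disc $|q|<1/\log\eta$. In $\mathbb D$ we introduce the analytic non-vanishing functions
\be
\Lambda=\Big(1+\frac q2\Big)\frac\xi q
\qquad\quad
Z=X\Lambda^{2\ri y}
\qquad\quad
\mathcal N=\frac{\e^{-\ri\pi b/2}\,(4L\Lambda)^b}{p+1}\,.
\ee
Notice that $\zeta=4L\Lambda\,(p-1)/(p+1)$. The radius of $\mathbb D$ has been chosen so that $Z^{\pm1}=O(1)$.

Let $G$ solve \eqref{RH} and put $v=(G,\check G)$. The determinants $\det(v,r_0)$ and $\det(v,r_\pm)$ have no jumps, so they are analytic in $\mathbb D\setminus\{1\}$. Since $|G(p)|\leqslant C\operatorname{dist}(p,\Sigma)^{-1/2}$, the integrals of their moduli over the circle $|q|=\varrho$ vanish as $\varrho\to0$. Their Laurent coefficients of negative order are therefore zero. Thus we can define functions $H_1$ and $H_2$, analytic in $\mathbb D$, by
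\be
\label{Hdef}
\det(v,r_+)=\mathcal N Z\,H_1
\qquad\qquad
\det(v,r_-)=\mathcal N H_2\,.
\ee
Let $p_y=1+O(\eta^{-1}\log\eta)$ be the point where $\zeta=2y$. The first identity in \eqref{rows} implies
\be
\label{scalar}
\big(H_2+ZH_1\big)(p_y)=0\,.
\ee

Outside $\pm\mathbb D$ we write
\be
G=D\,h
\qquad\qquad
D(p)=\frac1{p+1}\Big(\frac{p+1}{p-1}\Big)^a .
\ee
Then $h$ is analytic at infinity and has no jump on the real axis. Its jumps on the remaining parts of $\bar\fC$ and $-\fC$ are multiples of $\check h$ with coefficients $O(\eta^{-\infty})$. Indeed, on these arcs the exponentials in \eqref{RH} are at most $\e^{-L/\log\eta}$, while $\kappa_1$, $\kappa_2$ and $(D/\check D)^{\pm1}$ are bounded by a power of $\eta$. On $\partial\mathbb D$ we have $D=q^{-a}(p+1)^{-b}$ and $\check D=-q^{-b}(p+1)^{-a}$. Substituting into \eqref{Hdef} gives
\be
\label{J}
\begin{pmatrix}H_1\\H_2\end{pmatrix}=J\begin{pmatrix}h\\\check h\end{pmatrix}
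\qquad\quad
J=\begin{pmatrix}
w_{-a}(\ri\zeta)&-Z^{-1}a^2\zeta^{-2}\,w_{1+a}(-\ri\zeta)\\[3pt]
-Z\,b^2\zeta^{-2}\,w_{1+b}(\ri\zeta)&w_{-b}(-\ri\zeta)
\end{pmatrix}.
\ee
On $\partial\mathbb D$ the modulus of $\zeta$ is of order $\eta/\log\eta$, and the exponential factor in \eqref{wexp} is at most $\eta^{2\pi M}$. Taking $l$ large in \eqref{wexp} and then discarding the superfluous terms, we find
\be
\label{Jexp}
J=1+\sum_{m=1}^N\varepsilon^mJ_m+\tO(\eta^{-N-1})
\ee
where $\xi^mJ_m$ is a polynomial in $y$ and $Z^{\pm1}$. In particular $J=1+\tO(1/\eta)$.

Consider the piecewise analytic function equal to $h$ outside $\pm\mathbb D$, to $H_1$ in $\mathbb D$ and to $\check H_2$ in $-\mathbb D$. It is $h(\infty)$ plus the Cauchy integral of its jump. This jump is a linear combination of the outer values of $h$ and $\check h$, with coefficients $\tO(1/\eta)$. The resulting singular integral equation is solved in $L^2$ by a Neumann series. Hence, for every $(y,X)$, there is a unique triple $(h,H_1,H_2)$ with these jumps and $h(\infty)=1$. It is analytic in $(y,X)$, and any other solution is a multiple of it. Let $\Delta(y,X)$ be the left hand side of \eqref{scalar} for this triple. We have shown that the solution space of \eqref{RH} has dimension at most one, and that it is trivial unless $\Delta=0$.

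Conversely, suppose that $\Delta=0$. Then $W\equiv\ri\,\mathcal N(H_2+ZH_1)/(\zeta-2y)$ is analytic in $\mathbb D$. By \eqref{rows}, the equations $\det(v,r_0)=W$ and $\det(v,r_-)=\mathcal NH_2$ define $v$ as a combination of $r_0$ and $r_-$ with analytic coefficients, and this $v$ satisfies both relations in \eqref{Hdef}. On $\partial\mathbb D$ the rows $r_\pm$ are independent, so \eqref{J} gives $v=(Dh,\check D\check h)$ there. Therefore $v$ continues $G=Dh$ into $\pm\mathbb D$, with the jumps \eqref{RH} and with at most logarithmic singularities at $\pm1$. This function vanishes at infinity and has $L^2$ boundary values, so it is the Cauchy integral of its jump. We conclude that \eqref{RH} has a non-zero solution if and only if $\Delta(y,X)=0$.

\subsection{Expansion to all orders}

Set $h_0=1$ and $J_0=1$. For $m\geqslant1$, let $h_m$ be the rational function vanishing at infinity, with poles only at $\pm1$, such that
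\be
\label{recursion}
\begin{pmatrix}H_1^{(m)}\\H_2^{(m)}\end{pmatrix}
\equiv\sum_{j=0}^mJ_j\begin{pmatrix}h_{m-j}\\\check h_{m-j}\end{pmatrix}
\ee
is regular at $p=1$. The first component fixes the principal part of $h_m$ at $1$, and the second one fixes it at $-1$. By induction, the poles have order at most $m$, and the coefficient of $q^l$ in $h_m$, $\check h_m$ and $H_i^{(m)}$ is a polynomial in $y$, $X^{\pm1}$ and $s_1,\dots,s_{m+l}$. All these functions are $\tO(1)$ on $\partial\mathbb D$.

By \eqref{Jexp}, the sums $\sum_{m\leqslant N}\varepsilon^mh_m$ and $\sum_{m\leqslant N}\varepsilon^mH_i^{(m)}$ satisfy the jump conditions up to $\tO(\eta^{-N-1})$. The Neumann series then shows that the latter sums approximate $H_i$ with the same accuracy for $|q|\leqslant1/(2\log\eta)$. Expanding at the point $p_y$, where $\xi=2y\varepsilon$, we obtain
\be
\Delta=1+X+\sum_{m=1}^N\varepsilon^m\Delta_m+\tO(\eta^{-N-1})
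\ee
where $\Delta_m$ is a polynomial in $y$, $X^{\pm1}$ and $s_1,\dots,s_m$.

By Rouch\'e's theorem, $\Delta$ has exactly one zero $X_*(y)$. It is simple, hence analytic in $y$, and it is close to $-1$. Setting $X=-\e^{-\ri\Psi}$, the equation $\Delta=0$ becomes
\be
\label{Psi-eq}
\Psi=\Big[\,2y\log\Lambda-\ri\log\frac{H_1}{H_2}\,\Big]_{p=p_y}.
\ee
The right hand side starts at order $\varepsilon$, so iteration gives a unique formal solution $\Psi=\sum_mP_m/(4L)^m$. This defines the polynomials $P_m$. Since $\partial_X\Delta=1+o(1)$ near $X=-1$, the estimate \eqref{Xstar} follows.

The recursion has two symmetries. For real $y$ and $|X|=1$, complex conjugation exchanges the two rows of \eqref{J}; hence $h_m(p)=\overline{h_m(-\bar p)}$ and $H_2^{(m)}(p)=\overline{H_1^{(m)}(\bar p)}$. The right hand side of \eqref{Psi-eq} is then real, and by induction all the $P_m$ are real. Moreover, the formal substitution $(y,\varepsilon,X)\to(-y,-\varepsilon,1/X)$ exchanges $H_1$ with $H_2$ and leaves $p_y$ fixed. It sends $\Psi$ to $-\Psi$, which gives $P_m(-y)=(-1)^{m+1}P_m(y)$.

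\subsection{The first two orders}

It is enough to take $y$ real. We put $\varpi\equiv\Re a^2=\frac14-y^2$. From $w_{-a}(\ri\zeta)=1+\ri a^2/\zeta-a^2b^2/(2\zeta^2)+\dots$, the first step of \eqref{recursion} gives
\be
h_1=-\frac{\ri a^2}{p-1}-\frac{\ri b^2}{p+1}
\qquad\quad
H_1^{(1)}=-\ri\Big(\frac{b^2}2+a^2s_1\Big)+\ri\Big[\frac{b^2}4+a^2(s_1^2-s_2)\Big]q+O(q^2)\,.
\ee
The parameter $X$ first appears at order $\varepsilon^2$, where we may set $X=-1$. Then
\be
H_1^{(2)}-h_2=\frac{\ri a^2h_1}\xi-\frac{a^2b^2}{2\xi^2}+\frac{a^2\Lambda^{-2\ri y}}{\xi^2}
\equiv\frac{A_2}{q^2}+\frac{A_1}q+A_0+O(q)
\ee
where
\be
\begin{gathered}
\Im A_2=y\,(2\varpi+1)
\qquad\qquad
\Im A_1=-y\,\big[(1+4s_1)\varpi+2s_1\big]\\
\Im A_0=y\,\Big[\big(\tfrac14+2s_1+7s_1^2-4s_2\big)\varpi+3s_1^2-2s_2-\tfrac12c^2y^2\Big]\,.
\end{gathered}
\ee
By the conjugation symmetry, the principal part of $h_2$ at $-1$ is $-\bar A_2/(p+1)^2+\bar A_1/(p+1)$; hence $H_1^{(2)}(1)=A_0-\bar A_2/4+\bar A_1/2$. Using $p_y-1=2y\varepsilon-4s_1y^2\varepsilon^2+\dots$, we find
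\be
\begin{split}
2\arg H_1(p_y)&=-c\,\varpi\,\varepsilon+\Big[\big(c^2+\tfrac14-\tfrac76\sigma\big)y-\big(3c^2+1-2\sigma\big)y^3\Big]\varepsilon^2+\dots\\
2y\log\Lambda(p_y)&=2c\,y^2\varepsilon+\big(\tfrac43\sigma-c^2\big)y^3\varepsilon^2+\dots
\end{split}
\ee
The sum of these two lines is $\Psi$. Since $\varepsilon=2/(4L)$, this gives \eqref{P12}.

\section{On the large $\eta$ expansion}
\label{app-large}

\subsection{Quantisation rule}
\label{app-rule}

Consider the strip $|\Im y|\leqslant1/\log\eta$, $|\Re y|\leqslant M\log\eta+1$, and put $\lambda=1/(1+\e^{-2\pi y})$, so that $1-1/\lambda=\e^{2\pi\ri a}$. If $K_\Theta G=\lambda G$, the right hand side of \eqref{KTheta} continues $G$ to $\mathbb C\setminus\Sigma$. By the Plemelj formula, the eigenvalue equation is equivalent to \eqref{RH} with $\kappa_1=\e^{-2\ri\TF}/\lambda$ and $\kappa_2=\e^{2\ri\TF}/\lambda$. The reflection formula gives $1/\lambda=-2\pi\ri\,\e^{\ri\pi a}/[\Gamma(a)\Gamma(b)]$. Therefore these are the constants \eqref{kappa} for
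\be
X=X_0(y)\equiv\ri\,\e^{2\ri\TF}(4L)^{2\ri y}\,\frac{\Gamma(b)}{\Gamma(a)}\,.
\ee
Since $X_0^{\pm1}=O(1)$ in the strip, Appendix\,\ref{app-statement} applies, after enlarging $M$ there. Thus $\lambda$ is an eigenvalue of $K_\Theta$, necessarily simple, exactly when $X_0(y)=X_*(y)$. By \eqref{Xstar} this condition reads
\be
\Phi_N(y)+\mathsf e(y)\in\pi+2\pi\mathbb Z
\ee
where $\Phi_N$ is continued analytically to the strip and $\mathsf e=\tO(\eta^{-N-1})$ is analytic. In the strip $\Phi_N'=[2+o(1)]\log\eta$. By Rouch\'e's theorem, there is exactly one solution within a distance $\tO(\eta^{-N-1})$ of each solution of \eqref{rule}. It is real, because $K_\Theta$ is self-adjoint and $\lambda$ is real only for real $y$. By the monotonicity of $\Phi_N$ there are no other real solutions.

These eigenvalues of $K_\Theta$ are separated from each other, and from the values of $\lambda$ at the endpoints of $I$, by at least $\eta^{-2\pi M-1}$. Moreover $\rd y/\rd\lambda=O(\eta^{2\pi M})$. We choose $N_0>N+2\pi M+3$ in \eqref{HS}. The perturbation theory of isolated eigenvalues of self-adjoint operators then gives the same description for the eigenvalues $1-\gamma_n$ of $K_B$. This proves the statement of Sec.\,\ref{sec-rule}.

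\subsection{Entanglement entropies}
\label{app-sum}

Let $\beta=\min\{\alpha,1\}$, and choose $I$ with endpoints within a distance one of $\pm M\log\eta$. From \eqref{Ssum} we have $\hat s_\alpha(y_n)\leqslant C\e^{-\pi\beta|y_n|}\gamma_n^{\beta/4}$. By \eqref{schatten}, the terms with $y_n\notin I$ contribute $O(\eta^{2-\pi\beta M})$, which is $O(\eta^{-N-1})$ for large $M$. There are $O(\log^2\eta)$ terms with $y_n\in I$, and $\hat s_\alpha$ is Lipschitz. Hence we may replace $y_n$ by $y_n^{(N)}$ with a total error $O(\eta^{-N})$.

The integer nearest to $\Phi_N/2\pi$ increases by one at each $y_n^{(N)}$, and it equals $\Phi_N/2\pi-\frac1\pi\arg(1+\cE_N)$. The last term vanishes at the endpoints of $I$. An integration by parts gives
\be
\label{count}
S_A^{(\alpha)}=\frac1{2\pi}\int_I\hat s_\alpha\,\Phi_N'\,\rd y
+\frac1\pi\Im\int_I\hat s_\alpha'\,\log(1+\cE_N)\,\rd y+O(\eta^{-N})\,.
\ee
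The first integral can be extended to $\mathbb R$ within the same error. By \eqref{Phi} and \eqref{mom}, it gives the non-oscillating terms of \eqref{main}.

For finite $\alpha$, we move the second integral to the line $\Im y=Y$, where $2Y>N$ is fixed and the line avoids the poles of $\hat s_\alpha'$. For $0\leqslant\Im y\leqslant1/4$, the derivative of $\log|\cE_N|$ with respect to $\Im y$ is $-\Re\Phi_N'\leqslant-\log\eta$. For $1/4\leqslant\Im y\leqslant Y$, Stirling's formula gives $|\cE_N|\leqslant C(\eta^{-1}\log\eta)^{2\Im y}$. In particular $|\cE_N|\leqslant\e^{-\Im y}$ in the whole rectangle above $I$. The logarithm is therefore analytic inside the rectangle, and its singularities on $I$ are integrable. The vertical sides contribute $\tO(\eta^{-2\pi\beta M})$ and the upper side contributes $\tO(\eta^{-2Y})$. Up to $O(\eta^{-N})$, the second term of \eqref{count} is
\be
2\Re\sum_{0<\Im y<Y}\operatorname{Res}\big[\hat s_\alpha'\,\log(1+\cE_N)\big]\,.
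\ee

The function $\cE_N$ has simple zeros at the points $\hat y_n$. For $\alpha\neq1$ they cancel the poles of $\tanh(\pi y)$ in \eqref{sprime}. The other term in \eqref{sprime} has simple poles at $\hat y_n/\alpha$, with residue $1/(1-\alpha)$. This gives \eqref{osc-alpha}, because the terms with $2n+1\geqslant\alpha N$ are $O(\eta^{-N})$. For $\alpha=1$ we have $\hat s_1'\sim\hat y_n/(y-\hat y_n)^2$, so the residue is $\hat y_n\,\cE_N'(\hat y_n)$. From \eqref{calE} we get $\cE_N'(\hat y_n)=-2\pi\,\mathsf m_n$, which gives \eqref{osc-1}.

For $\alpha=\infty$, let $\widetilde B_j(y)\equiv B_j(\{\Phi_N(y)/2\pi+\frac12\})$, where $B_j$ are the Bernoulli polynomials. The second term of \eqref{count} is $\int_I\hat s_\infty'\widetilde B_1\,\rd y$, and $\widetilde B_j=2\pi\widetilde B_{j+1}'/[(j+1)\Phi_N']$. The function $\hat s_\infty'$ jumps by $-2\pi$ at the origin. Elsewhere it is smooth and decays exponentially together with its derivatives, while $\Phi_N''$ and $\Phi_N'''$ are bounded. Two integrations by parts give $2\pi^2\widetilde B_2(0)/\Phi_N'(0)+O((\log\eta)^{-2})$, which proves \eqref{single}.

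\subsection{The operator $\cF$}
\label{app-friedel}

Take $y=\hat y_n$ in Appendix\,\ref{app-statement}. Then $a=-n$ and $\kappa_1=0$, so only the last jump in \eqref{RH} survives. The problem becomes $G=\kappa_2\,\e^{-2\ri\TF}\cF G$, where
\be
\kappa_2=-\frac{2\pi(-1)^n(4L)^{2n+1}}{(n!)^2}\,X\,.
\ee
Setting $X=X_*(\hat y_n)$ and using \eqref{Xstar}, we see that $\cF$ has an eigenvalue $\mathsf m_n[1+O(\eta^{-N})]$, whose modulus is exactly of order $\eta^{-2n-1}$.

It remains to show that these are the leading eigenvalues. The operator $\cF$ is similar to the operator with kernel $\e^{\ri\Theta(p)+\ri\Theta(p')}/[2\pi\ri(p+p')]$. Let $\mathsf s_0\geqslant\mathsf s_1\geqslant\dots$ be the singular values of the latter. The expansion
\be
\frac1{p+p'}=2\sum_{j\geqslant0}\frac{(p-1)^j}{(p+1)^{j+1}}\,\frac{(p'-1)^j}{(p'+1)^{j+1}}
\ee
writes it as a sum of operators of rank one. Dropping the first $n$ of them, we obtain
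\be
\sum_{j\geqslant n}\mathsf s_j\leqslant C\int_\fC\e^{-|\zeta|}\,|q|^{2n}\,|\rd q|=O(\eta^{-2n-1})\,.
\ee
By Weyl's inequality \cite{SimonTI}, the modulus of the product of any $l+1$ eigenvalues, counted with algebraic multiplicity, is at most $\mathsf s_0\cdots\mathsf s_l$. The product of the first $n$ eigenvalues found above has modulus exactly of order $\eta^{-n^2}$, and $\mathsf s_0\cdots\mathsf s_{n-1}=O(\eta^{-n^2})$. Hence every other eigenvalue is $O(\eta^{-2n-1})$, and the ones found above are $\mu_0,\dots,\mu_{n-1}$. The same argument gives $\prod_{j=n}^l|\mu_j|\leqslant C\prod_{j=n}^l\mathsf s_j$ for all $l\geqslant n$. Since inequalities between partial products imply those between partial sums \cite{SimonTI}, we get $\sum_{j\geqslant n}|\mu_j|=O(\eta^{-2n-1})$. This proves the first line of \eqref{friedel} and, by Lidskii's theorem,
\be
\label{trace}
\Tr\cF=\frac1{4\pi\ri}\int_\fC\e^{2\ri\Theta(p)}\,\frac{\rd p}p=\sum_{2n+1<N}\mu_n+O(\eta^{-N})\,.
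\ee

In the continuum, \eqref{jost}, \eqref{kernel} and Appendix\,\ref{app-local} give
\be
\partial_\eta N_A=K(R,R)=\frac1\pi+\omega_\Theta(0)+O(\eta^{-N_0})\,.
\ee
By \eqref{omegaT} and \eqref{trace}, $\omega_\Theta(0)=-2\,\partial_\eta\Re\Tr\cF$ up to exponentially small terms. Integrating in $\eta$ proves the second line of \eqref{friedel}.

\subsection{A consistency check}

The identity \eqref{trace} provides a test of \eqref{P12} for generic $s_1$ and $s_2$. Expanding the integral directly in the variable $\xi$, we find
\be
\Tr\cF=\frac{\e^{2\ri\TF}}{8\pi L}\left[1-\frac{2\ri c}{4L}-\frac{6c^2+2-4\sigma}{(4L)^2}+O(\eta^{-3})\right].
\ee
On the other hand, \eqref{P12} gives $P_1(\hat y_0)=-2c$ and $P_2(\hat y_0)=\ri(4c^2+1-4\sigma)$, while \eqref{osc-1} gives $\mathsf m_1/\mathsf m_0=-(4L)^{-2}+O(\eta^{-3})$. With these values, $\mathsf m_0+\mathsf m_1$ reproduces the same expression.

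\begin{thebibliography}{99}
\small
\bibitem{CC} P. Calabrese and J. Cardy, \emph{Entanglement entropy and quantum field theory}, J. Stat. Mech. (2004) P06002.
\bibitem{AL} I. Affleck and A. W. W. Ludwig, \emph{Universal noninteger ``ground-state degeneracy'' in critical quantum systems}, Phys. Rev. Lett. 67 (1991) 161.
\bibitem{LSCA} N. Laflorencie, E. S. S{\o}rensen, M.-S. Chang and I. Affleck, \emph{Boundary effects in the critical scaling of entanglement entropy in 1D systems}, Phys. Rev. Lett. 96 (2006) 100603.
\bibitem{CMV} P. Calabrese, M. Mintchev and E. Vicari, \emph{The entanglement entropy of 1D systems in continuous and homogenous space}, arXiv:1107.3985.
\bibitem{FC} M. Fagotti and P. Calabrese, \emph{Universal parity effects in the entanglement entropy of XX chains with open boundary conditions}, arXiv:1010.5796.
\bibitem{JK} B.-Q. Jin and V. E. Korepin, \emph{Quantum spin chain, Toeplitz determinants and the Fisher--Hartwig conjecture}, J. Stat. Phys. 116 (2004) 79.
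\bibitem{CE} P. Calabrese and F. H. L. Essler, \emph{Universal corrections to scaling for block entanglement in spin-1/2 XX chains}, J. Stat. Mech. (2010) P08029.
\bibitem{MPT} M. Mintchev, D. Pontello and E. Tonni, \emph{Entanglement entropies of an interval in the free Schr\"odinger field theory on the half line}, arXiv:2206.06187.
\bibitem{MPST} M. Mintchev, D. Pontello, A. Sartori and E. Tonni, \emph{Entanglement entropies of an interval in the free Schr\"odinger field theory at finite density}, JHEP 07 (2022) 120.
\bibitem{BLMST} G. Bonelli, O. Lisovyy, K. Maruyoshi, A. Sciarappa and A. Tanzini, \emph{On Painlev\'e/gauge theory correspondence}, Lett. Math. Phys. 107 (2017) 2359.
\bibitem{LSS} H. Leschke, A. V. Sobolev and W. Spitzer, \emph{Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state: a rigorous proof}, arXiv:1312.6828.
\bibitem{MS} P. M\"uller and R. Schulte, \emph{Stability of a Szeg\H{o}-type asymptotics}, arXiv:2104.12765.
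\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, \emph{Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher--Hartwig singularities}, Ann. Math. 174 (2011) 1243.
\bibitem{BIP} T. Bothner, A. Its and A. Prokhorov, \emph{On the analysis of incomplete spectra in random matrix theory through an extension of the Jimbo--Miwa--Ueno differential}, Adv. Math. 345 (2019) 483.
\bibitem{BDIK} T. Bothner, P. Deift, A. Its and I. Krasovsky, \emph{On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential II}, Oper. Theory Adv. Appl. 259 (2017) 213.
\bibitem{Az} A. Azimifard, \emph{Uniform sine-kernel determinant asymptotics, tail-side quantiles, and prolate eigenvalue bounds}, arXiv:2608.15808.
\bibitem{Tierz} M. Tierz, \emph{Boundary R\'enyi oscillations in the open XX chain}, arXiv:2604.05356.
\bibitem{Oss} A. Ossipov, \emph{Entanglement entropy in Fermi gases and Anderson's orthogonality catastrophe}, arXiv:1404.2506.
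\bibitem{Slepian} D. Slepian, \emph{Some asymptotic expansions for prolate spheroidal wave functions}, J. Math. and Phys. 44 (1965) 99.
\bibitem{EP} V. Eisler and I. Peschel, \emph{Free-fermion entanglement and spheroidal functions}, J. Stat. Mech. (2013) P04028.
\bibitem{SI} R. S\"usstrunk and D. A. Ivanov, \emph{Free fermions on a line: asymptotics of the entanglement entropy and entanglement spectrum from full counting statistics}, arXiv:1208.5845.
\bibitem{IA} D. A. Ivanov and A. G. Abanov, \emph{Fisher--Hartwig expansion for Toeplitz determinants and the spectrum of a single-particle reduced density matrix for one-dimensional free fermions}, arXiv:1306.5017.
\bibitem{DZ} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems}, Ann. Math. 137 (1993) 295.
\bibitem{IK} A. Its and I. Krasovsky, \emph{Hankel determinant and orthogonal polynomials for the Gaussian weight with a jump}, Contemp. Math. 458 (2008) 215.
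\bibitem{Marchenko} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser (1986), Chapter 3.
\bibitem{AW} T. Aktosun and R. Weder, \emph{Direct and Inverse Scattering for the Matrix Schr\"odinger Equation}, Springer (2021).
\bibitem{Friedel} J. Friedel, \emph{The distribution of electrons round impurities in monovalent metals}, Phil. Mag. 43 (1952) 153.
\bibitem{Simon} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. Math. 150 (1999) 1029.
\bibitem{David} G. David, \emph{Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984) 157.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 13, \url{https://dlmf.nist.gov}.
\bibitem{SimonTI} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., AMS (2005), Chapters 1 and 3.
\end{thebibliography}

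\end{document}
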